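\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\Nat}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Err}{\mathcal E}
\newcommand{\pd}{\partial}
\newcommand{\ffi}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
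\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Sharp rates in Feynman formulae for killed processes]{Sharp rates of convergence of Feynman formulae for killed Feller processes and time-fractional equations in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Feynman formulae represent the semigroup of a Feller process killed outside a domain $G$ by limits of $n$-fold integrals over $G$. We determine how fast these integrals converge when $G$ is a bounded Lipschitz domain. For an arbitrary L\'evy process $Z$ in $\Rd$, the error in the norm of operators from $C_0(G)$ to $L^1(G)$ is at most $c_G\,\E(|Z_{t/n}|\wedge1)$, where $c_G$ depends only on the domain. A lower bound of the same order holds, up to a term $O(1/n)$, in every bounded open set. For Feller processes solving stochastic differential equations with smooth coefficients and invertible jumps, the Feynman formula with frozen coefficients (the killed Euler scheme) is shown to converge in $L^1(G)$ with the optimal order $1/2$, and with a higher order for pure jump noise of index less than two. Neither ellipticity nor a non-characteristic boundary is required. For elliptic diffusions and isotropic stable processes, the upper bounds hold also pointwise. The same rates are obtained for distributed order time-fractional Fokker--Planck--Kolmogorov equations. The upper bounds rest on a general inequality which compares the error of the Feynman formula with the effect of enlarging the domain.
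\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(\xi_t)_{t\geq0}$ be a Feller process in $\Rd$ with generator $L$, and let $\tau$ be its first exit time from a domain $G$. The equation $\frac{\pd f}{\pd t}=Lf$ in $G$, with initial value $\ffi$ and zero exterior values, is solved by the killed semigroup $T^o_t\ffi(x)=\E^x[\ffi(\xi_t);\,\tau>t]$. This semigroup is rarely known explicitly, even if the transition probability of the free process is. The method of Chernoff approximation \cite{Chernoff,ButkoSurvey} leads to its representation by a \emph{Feynman formula}
\begin{equation}\label{eq:FF}
T^o_t\ffi(x_0)=\lim_{n\to\infty}\int_G\cdots\int_G\ffi(x_n)\,\nu^{x_{n-1}}_{t/n}(dx_n)\cdots\nu^{x_0}_{t/n}(dx_1).
\end{equation}
Here $\nu^x_h$ is the transition probability of the L\'evy process obtained by freezing the coefficients of $L$ at $x$ (cf.~\cite{BS}). The $n$-fold integral is an expectation over an Euler scheme which is killed only if it is found outside $G$ at one of $n$ equidistant times. Whether \eqref{eq:FF} is of use in calculations depends on the size of its error.

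Formula \eqref{eq:FF} was obtained for diffusions in \cite{BGS}. The paper \cite{Butko}, which is our starting point, treats uniformly elliptic diffusions with state-independent jumps. It assumes a suitable extension operator between cores of the killed and free generators. Such an operator is provided there for boundaries of class $C^{4,\alpha}$ and jumps which never land in a collar around $G$. No rate is given. General results on rates in the Chernoff and Trotter theorems (see, e.g., \cite{GR,GKT,NSZ}) do not supply one either. They need consistency estimates or relations between operator domains which are destroyed by the cut-off at $\pd G$.

Rates have been studied in stochastic numerics. Gobet \cite{Gobet} proved the order $1/2$ for uniformly elliptic diffusions in smooth domains. This was extended to hypoelliptic diffusions \cite{GM04}, to It\^o processes \cite{GM07} and to exit times \cite{BGG}. The leading term of the error was identified in \cite{BGK,Menozzi,GM10}. These works deal with smooth domains or their intersections, and the noise must not degenerate in the normal direction. For L\'evy processes, results are available on a half-line, where Spitzer's identity and fluctuation theory apply \cite{DL,GX,Ivanovs}. In particular, the probability of missing an exit is found asymptotically in \cite{BI}, under regularity conditions, for processes with a scaling limit at small times. To our knowledge, the rate has been known neither for Brownian motion in general Lipschitz domains, nor for general L\'evy processes in a ball.

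The present paper settles both cases by one estimate. Let $Z$ be \emph{any} L\'evy process in $\Rd$ and $G$ be a bounded Lipschitz domain. Let $\Err_n(t)$ be the error in \eqref{eq:FF}, measured in the norm of operators from $C_0(G)$ to $L^1(G)$. We prove (Theorem~\ref{thm:Levy}) that
\[
\frac{\|T^o_t1\|_{L^1(G)}}{4(1+\diam G)}\,\E\big(|Z_{t/n}|\wedge1\big)-\frac{|G|}{4n}\ \leq\ \Err_n(t)\ \leq\ c_G\,\E\big(|Z_{t/n}|\wedge1\big).
\]
So the error has the order of the mean displacement in a single step. No symmetry, scaling or density is assumed, and $c_G$ depends on nothing but $G$. For smooth variable coefficients and invertible jumps, we prove the order $1/2$ in $L^1(G)$ without any non-degeneracy of the noise, and higher orders for pure jump equations (Theorem~\ref{thm:Euler}). Under bounds on transition densities, the upper estimates hold at every interior point (Theorem~\ref{thm:point}). This extends Gobet's rate to Lipschitz domains.

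The usual proofs of such estimates rely on regularity of $T^o_t\ffi$ up to the boundary, which is absent here. We use a surgery on paths instead. An exit goes unobserved only if the path quickly returns to $G$. We cut out the returning pieces and obtain a path which leaves $G$ but stays close to it. This bounds the error, in an arbitrary open set and with an absolute constant, by the modulus of continuity of the survival probability with respect to the domain (Theorem~\ref{thm:main}). The modulus is then estimated path by path.

Solutions of time-fractional Fokker--Planck--Kolmogorov equations are averages of $T^o_s\ffi$ over a random time $s$ \cite{HKU,MN}. This was used in \cite{Butko} to derive Feynman formulae for them. Since our constants are controlled for all times, we also obtain rates for these formulae (Theorem~\ref{thm:frac}).

\section{Notations and preliminaries}

\subsection{Killed processes and Feynman formulae}
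In the sequel, $G\subset\Rd$ is a non-empty open set, $t>0$, $n\in\Nat$ and $h:=t/n$. The points $kh$, $k=0,1,\dots$, are called \emph{grid points}. Lebesgue measure is denoted by $|\cdot|$, and $C_0(G)$ is the closure of $C_c(G)$ in the supremum norm. We put
\[
\rho(y):=1\wedge\dist(y,G),\qquad U:=\text{the convex hull of }\{y:\ \dist(y,G)<2\}.
\]
Constants $c$ may change from line to line, and constants $c_G$ depend only on $G$.

For a c\`adl\`ag Markov process $\xi$, let $\tau:=\inf\{s\geq0:\xi_s\notin G\}$. Then $\xi_\tau\notin G$ whenever $\tau<\infty$. Given sub-probability kernels $\nu^x_h$, define
\[
F_o(h)\ffi(x):=\int_G\ffi(y)\,\nu^x_h(dy),\qquad x\in G.
\]
The integral in \eqref{eq:FF} is $[F_o(h)]^n\ffi(x_0)$. The probability of an unobserved exit and its integral are denoted by
\[
e_n(t,x):=\PP^x\big(\tau\leq t,\ \xi_{kh}\in G\text{ for }k=0,\dots,n\big),\qquad \Err_n(t):=\int_Ge_n(t,x)\,dx.
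\]
Suppose that $\nu^x_h$ is the exact transition probability of $\xi$, as it is for L\'evy processes. Then $[F_o(h)]^n-T^o_t$ is a positive kernel with total mass $e_n(t,x)$. Hence
\begin{equation}\label{eq:norm}
\big\|[F_o(h)]^n-T^o_t\big\|_{C_0(G)\to L^1(G)}=\Err_n(t),
\end{equation}
and the norm is the same on the space of bounded Borel functions.

\begin{assumption}\label{ass:G}
The set $G$ is bounded and satisfies the uniform exterior cone condition. That is, for some $\kappa\in(0,1]$ and each $z\in\pd G$, there is a unit vector $e$ with
\[
\dist(z+\ell e,G)\geq\kappa\ell,\qquad0\leq\ell\leq\kappa.
\]
\end{assumption}

This holds for bounded Lipschitz domains and for their finite intersections.

\subsection{Feller processes generated by L\'evy flows}
We work with a filtration $(\F_s)_{s\geq0}$ satisfying the usual conditions. The group of homeomorphisms of $\Rd$ carries the topology of locally uniform convergence.

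\begin{definition}
Let $(\Phi_s)_{s\geq0}$ be an adapted c\`adl\`ag process in this group with $\Phi_0=\Id$. Put $\Phi_{s,u}:=\Phi_u\circ\Phi_s^{-1}$. We call $\Phi$ a \emph{L\'evy flow} if, for each $s$, the process $(\Phi_{s,s+u})_{u\geq0}$ is independent of $\F_s$ and has the law of $\Phi$.
\end{definition}

By right continuity, the same is then true for finite stopping times $s$. The associated Markov process is $\xi^x_s:=\Phi_s(x)$. We write $\PP^x$ and $\E^x$ when the index $x$ is dropped from $\xi^x$. Let
\[
\Lambda_{s,u}:=\sup_{s\leq a\leq b\leq u}\Lip\big(\Phi_{a,b}|_U\big)\geq1,
\]
where $\Lip$ is the Lipschitz constant. A finite random variable $M\geq0$ is called a \emph{step bound} if
\[
\PP\Big(\sup_{s\leq h}|\xi^y_s-y|\geq a\Big)\leq\PP(M\geq a)\qquad\text{for all }y\in\Rd,\ a>0.
\]

Each L\'evy process $Z$ defines the flow $\Phi_s(x)=x+Z_s$. Here $\Lambda_{s,u}=1$, and $M_h:=\sup_{s\leq h}|Z_s|$ is a step bound. We write
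\[
m(h):=\E\big(|Z_h|\wedge1\big).
\]
Partial sums $S_k$ of i.i.d.\ random vectors satisfy Montgomery-Smith's inequality $\PP(\max_{k\leq j}|S_k|>a)\leq9\,\PP(|S_j|>a/30)$, see \cite{MS}. By right continuity, it passes to $Z$. Moreover, $h\mapsto\E(M_h\wedge1)$ is non-decreasing and subadditive. Therefore,
\begin{equation}\label{eq:m}
\E(M_h\wedge1)\leq270\,m(h),\qquad m(sh)\leq270\,(1+s)\,m(h)\quad\text{for all }s,h>0.
\end{equation}

Our second class of flows corresponds to the operators
\begin{equation}\label{eq:L}
\begin{split}
L\ffi(x)={}&-V(x)\ffi(x)+b(x)\cdot\nabla\ffi(x)+\tfrac12\tr\big(\sigma\sigma^*(x)\Hess\ffi(x)\big)\\
&+\int\big(\ffi(x+\gamma(x,z))-\ffi(x)-\gamma(x,z)\cdot\nabla\ffi(x)\big)\,N(dz).
\end{split}
\end{equation}

\begin{assumption}\label{ass:L}
For some $p\in(1,2]$, the following holds.
\begin{enumerate}
\item[(i)] $N$ is a L\'evy measure on $\R^l$ with $\int(1\wedge|z|)^pN(dz)<\infty$.
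\item[(ii)] $b:\Rd\to\Rd$ and $\sigma:\Rd\to\R^{d\times l}$ are of class $C^{d+3}_b$, and $\sigma=0$ if $p<2$. The function $V\geq0$ is bounded and Lipschitz.
\item[(iii)] $\gamma$ is Borel, $\|\gamma(\cdot,z)\|_{C_b^{d+3}}\leq c(1\wedge|z|)$ and $|(\Id+\nabla_x\gamma(x,z))^{-1}|\leq c$ for all $x$, $z$.
\end{enumerate}
\end{assumption}

The matrix $\sigma\sigma^*$ may degenerate in any way. Let $W$ be a Brownian motion in $\R^l$ and $\widetilde\Pi$ be an independent compensated Poisson measure with intensity $ds\,N(dz)$. Consider the equation
\begin{equation}\label{eq:SDE}
d\xi_s=b(\xi_s)\,ds+\sigma(\xi_s)\,dW_s+\int\gamma(\xi_{s-},z)\,\widetilde\Pi(ds,dz),\qquad\xi_0=x.
\end{equation}
The killed semigroup corresponding to \eqref{eq:L} is
\[
T^o_t\ffi(x)=\E^x\Big[\ffi(\xi_t)\,e^{-\int_0^tV(\xi_s)ds};\ \tau>t\Big].
\]
The maps $x\mapsto x+\gamma(x,z)$ are diffeomorphisms by (iii) and Hadamard's theorem. So the following classical result applies (see \cite{FK} and \cite[Section~3]{Kunita}).

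\begin{proposition}\label{prop:flow}
Under Assumption~\ref{ass:L}, the solutions of \eqref{eq:SDE} have a version which is a L\'evy flow of $C^{d+2}$-diffeomorphisms. The derivatives in $x$ solve the formally differentiated equations. For each $a\geq1$ and $1\leq j\leq d+2$, there is $c$ such that, for all $t$,
\begin{equation}\label{eq:mom}
\sup_{x\in\Rd}\E\sup_{s\leq t}\Big(|\xi^x_s-x|+|\nabla^j\xi^x_s|+|(\nabla\xi^x_s)^{-1}|\Big)^a\leq ce^{ct}.
\end{equation}
\end{proposition}

The form $ce^{ct}$ of the bound comes from It\^o's formula and Gronwall's lemma, applied to the linear equations for the derivatives and for the inverse Jacobian.

\subsection{Distributed order fractional derivatives}\label{sec:prelimfrac}
Let $\mu\neq0$ be a finite Borel measure with compact support in $(0,1)$. Put $\mathcal D^\mu:=\int\pd_t^\beta\,\mu(d\beta)$, where $\pd^\beta_t$ is the Caputo derivative. Let $D^\mu$ be the subordinator with Laplace exponent $f^\mu(\lambda):=\int\lambda^\beta\mu(d\beta)$, and let $E^\mu_t:=\inf\{s:D^\mu_s>t\}$. Define
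\[
\mathcal T_t\ffi:=\int_0^\infty T^o_s\ffi\ \PP(E^\mu_t\in ds).
\]
If $(T^o_s)_{s\geq0}$ is strongly continuous with generator $L_o$ and $\ffi\in\Dom(L_o)$, then $f(t):=\mathcal T_t\ffi$ solves the Cauchy--Dirichlet problem
\begin{equation}\label{eq:fracCDP}
\mathcal D^\mu f=L_of,\qquad f(0)=\ffi,
\end{equation}
see \cite{HKU,MN}. In general, we regard $\mathcal T_t\ffi$ as the generalized solution of \eqref{eq:fracCDP}. For all $\lambda>0$, we have $\PP(E^\mu_t>s)\leq\PP(D^\mu_s\leq t)\leq e^{\lambda t-sf^\mu(\lambda)}$. As $f^\mu$ is unbounded, $E^\mu_t$ has all exponential moments.

\section{Rates of convergence of Feynman formulae for killed Feller processes}

\subsection{General approach}
Let $\Phi$ be a L\'evy flow such that $\Lambda_{0,t}<\infty$ almost surely. For $x\in\Rd$ and $R>0$, define
\[
w_t(x,R):=\PP^x\Big(\tau\leq t,\ \sup_{s\leq t}\rho(\xi_s)\leq R\Lambda_{0,t}\Big).
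\]
For a L\'evy process and $R<1$, this is the increase of the survival probability when $G$ is replaced by its closed $R$-neighbourhood. The function $w_t$ does not involve the grid.

\begin{theorem}\label{thm:main}
Let $G$ be any open set, $\pi$ be a $\sigma$-finite measure on $G$ and $M$ be a step bound. Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, concave and non-decreasing, and assume that $\int_Gw_t(x,R)\,\pi(dx)\leq\omega(R)$ for all $R>0$. Then
\[
\int_Ge_n(t,x)\,\pi(dx)\leq12\,\E\,\omega(M).
\]
\end{theorem}

\begin{proof}
Fix $x\in G$ and $r>0$ such that $\lambda:=\PP(M\geq r)\leq1/4$.

\emph{Step 1: changing the starting point and the time horizon.} For $0\leq T\leq t$, put
\[
g(T,y,R):=\PP\Big(\sup_{s\leq T}\rho(\xi^y_s)\leq R\Lambda_{0,T}\Big).
\]
This function is non-decreasing in $R$. We claim that, for $y\in\Rd$, $y'\in G$ and $0\leq\eta\leq h\wedge(t-T)$,
\begin{equation}\label{eq:g}
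g(T,y',R)\leq g(T,y,R+|y-y'|),\qquad g(T,y,R)\leq\frac{g(T+\eta,y,R+r)}{1-\lambda}.
\end{equation}
If $|y-y'|\geq1$, the right hand side of the first inequality equals one, because $\rho\leq1\leq\Lambda_{0,T}$. Otherwise $y,y'\in U$, and hence $\rho(\xi^y_s)\leq\rho(\xi_s^{y'})+\Lambda_{0,T}|y-y'|$ for $s\leq T$. This proves the first inequality.

The event defining $g(T,y,R)$ belongs to $\F_T$. Given $\F_T$, the path stays within distance $r$ of $\xi^y_T$ during $[T,T+h]$ with probability at least $1-\lambda$. If both events occur, then $\rho(\xi_s^y)\leq R\Lambda_{0,T}+r\leq(R+r)\Lambda_{0,T+\eta}$ for $s\leq T+\eta$. This proves the second inequality.

\emph{Step 2: decomposition of an unobserved exit.} Let $\theta_0:=0$. For $j\geq1$, define the stopping times
\[
S_j:=\inf\{s\geq\theta_{j-1}:\ \rho(\xi_s)>r\},\qquad\theta_j:=\text{the first grid point}\geq S_j.
\]
Then $\rho(\xi_s)\leq r$ on $[\theta_{j-1},S_j)$. If $S_j\leq t$, then $\rho(\xi_{S_j})\geq r$ and $\theta_j\leq t$. Consider the events
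\[
A_j:=\{S_j\leq t,\ \xi_{\theta_i}\in G\text{ for all }i<j\}\in\F_{S_j},\qquad B_j:=A_j\cap\{\xi_{\theta_j}\in G\}\in\F_{\theta_j}.
\]
By the strong Markov property of the flow,
\begin{align*}
a_j(R)&:=\PP^x\Big(A_j,\ \sup_{S_j\leq s\leq t}\rho(\xi_s)\leq R\Lambda_{S_j,t}\Big)=\E^x\big[g(t-S_j,\xi_{S_j},R);\,A_j\big],\\
b_j(R)&:=\PP^x\Big(B_j,\ \sup_{\theta_j\leq s\leq t}\rho(\xi_s)\leq R\Lambda_{\theta_j,t}\Big)=\E^x\big[g(t-\theta_j,\xi_{\theta_j},R);\,B_j\big].
\end{align*}

Suppose that the event defining $e_n(t,x)$ occurs. By right continuity, $S_{j+1}>\theta_j$ whenever $\theta_j\leq t$. So at most $n$ of the times $S_j$ lie in $[0,t]$. If there are none, then $\rho(\xi_s)\leq r$ on $[0,t]$. If $S_j$ is the last one, then $B_j$ occurs and $\rho(\xi_s)\leq r$ on $[\theta_j,t]$. Thus
\begin{equation}\label{eq:dec}
e_n(t,x)\leq w_t(x,r)+\sum_{j\geq1}b_j(r).
\end{equation}
Further, $\tau\leq S_1$, $A_{j+1}\subset B_j$, and $\Lambda_{s,t}\geq1$ is non-increasing in $s$. Since $\rho(\xi_s)\leq r$ on $[\theta_j,S_{j+1})$, it follows that
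\begin{equation}\label{eq:ab}
a_1(R)\leq w_t(x,R),\qquad a_{j+1}(R)\leq b_j(R)\qquad\text{for all }R\geq r.
\end{equation}

\emph{Step 3: cutting out the piece $[S_j,\theta_j]$.} Put $M^{(j)}:=\sup_{s\leq h}|\xi_{S_j+s}-\xi_{S_j}|$. On $B_j$, we have $r\leq|\xi_{\theta_j}-\xi_{S_j}|\leq M^{(j)}$ and $\theta_j-S_j\leq h$. So \eqref{eq:g} yields
\[
1_{B_j}\,g(t-\theta_j,\xi_{\theta_j},R)\leq\frac{1_{A_j}1_{\{M^{(j)}\geq r\}}}{1-\lambda}\,g\big(t-S_j,\xi_{S_j},R+2M^{(j)}\big).
\]
The right hand side is non-decreasing in $M^{(j)}$, and its other entries are $\F_{S_j}$-measurable. Given $\F_{S_j}$, the variable $M^{(j)}$ is stochastically dominated by $M$. Taking expectations, we get
\begin{equation}\label{eq:ba}
b_j\leq\mathcal Ka_j,\qquad\text{where}\quad\mathcal Ka(R):=\frac1{1-\lambda}\,\E\big[a(R+2M);\,M\geq r\big].
\end{equation}

\emph{Step 4: summation.} The operator $\mathcal K$ is linear and positive on functions on $[r,\infty)$. By \eqref{eq:ab} and \eqref{eq:ba}, $b_j\leq\mathcal K^jw_t(x,\cdot)$ there. Inserting this into \eqref{eq:dec} and integrating, we obtain
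\[
\int_Ge_n(t,x)\,\pi(dx)\leq\sum_{j\geq0}\mathcal K^j\omega(r).
\]
Let $M_1,M_2,\dots$ be independent copies of $M$. As $\omega$ is subadditive, we have for $j\geq1$
\begin{align*}
\mathcal K^j\omega(r)&=(1-\lambda)^{-j}\,\E\big[\omega(r+2M_1+\dots+2M_j);\ M_1,\dots,M_j\geq r\big]\\
&\leq(1-\lambda)^{-j}\big(\lambda^j\omega(r)+2j\lambda^{j-1}\E\,\omega(M)\big)\\
&\leq3^{-j}\omega(r)+8j\,3^{-j}\,\E\,\omega(M).
\end{align*}
Hence $\int_G e_n(t,x)\,\pi(dx)\leq\frac32\omega(r)+6\,\E\,\omega(M)$. Finally, let $r$ decrease to $r_*:=\inf\{r>0:\PP(M\geq r)\leq1/4\}$. We have $\PP(M\geq r_*)\geq1/4$, and so $\omega(r_*)\leq4\,\E\,\omega(M)$. The statement follows.
\end{proof}

\begin{remark}
Let $Z$ be any L\'evy process on $\R$ and $G=(-\infty,a)$, $a>0$. Assume that $\PP(a\leq\sup_{s\leq t}Z_s\leq a+R)\leq c_0R$ for all $R>0$ and some $c_0\geq1$. Taking $\pi=\delta_0$, we see that the grid misses a crossing of the level $a$ with probability at most $12c_0\,\E(M_h\wedge1)$. This may be compared with \cite{GX,BI}.
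\end{remark}

To estimate $w_t$, we fix the noise and vary the starting point. Shifts along an exterior cone are a familiar tool in the theory of domain perturbations (cf.~\cite{SS}). What matters here is that the bound does not depend on the number of maps.

\begin{lemma}\label{le:geom}
Let Assumption~\ref{ass:G} hold, $R\geq0$ and $\Lambda\geq1$. Let $\mathcal M$ be any family of $C^2$-maps $f:U\to\Rd$ such that $|\nabla f|$, $|(\nabla f)^{-1}|$, $|\nabla^2f|\leq\Lambda$ on $U$. Let $A\subset\{\rho<1\}$ be a measurable set such that each $x\in A$ satisfies
\begin{equation}\label{eq:touch}
\dist(f(x),G)\leq R\ \text{ for all }f\in\mathcal M,\qquad\dist(f(x),\pd G)\leq R\ \text{ for some }f\in\mathcal M.
\end{equation}
Then $|A|\leq c_G\Lambda^{2d+1}R$.
\end{lemma}

\begin{proof}
We may assume that $R>0$. Put $\ell_0:=\kappa/(4\Lambda^2)$, $\ell_1:=5\Lambda R/\kappa$ and $J:=\lfloor\ell_0/\ell_1\rfloor$. Choose an $\ell_0$-net $\mathcal V$ in the unit sphere with at most $c_G\Lambda^{2d-2}$ elements.

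Let $x\in A$. Take $f\in\mathcal M$ and $z\in\pd G$ with $|f(x)-z|\leq R$. Let $e$ be the vector from Assumption~\ref{ass:G} at $z$. There are a unit vector $v_0$ and $a\in[1/\Lambda,\Lambda]$ such that $\nabla f(x)v_0=ae$. Take $v\in\mathcal V$ with $|v-v_0|\leq\ell_0$. For $0\leq\ell\leq\ell_0$, Taylor's formula gives
\[
|f(x+\ell v)-z-\ell ae|\leq R+\Lambda\ell\ell_0+\Lambda\ell^2\leq R+\frac{\kappa\ell}{2\Lambda}.
\]
Since $\ell a\leq\kappa$, we get $\dist(f(x+\ell v),G)\geq\kappa\ell/(2\Lambda)-R$. This exceeds $R$ for $\ell\geq\ell_1$. So $x$ belongs to the set
\[
A_v:=\{y\in A:\ y+j\ell_1v\notin A\ \text{ for }1\leq j\leq J\}.
\]
The sets $A_v+j\ell_1v$, $0\leq j\leq J$, are pairwise disjoint subsets of $U$. Hence $|A_v|\leq|U|/(J+1)\leq20\kappa^{-2}|U|\Lambda^3R$. It remains to sum over $v\in\mathcal V$.
\end{proof}

For a flow of $C^2$-diffeomorphisms, let $\overline\Lambda_t$ be the largest of $\Lambda_{0,t}$ and the suprema of $|\nabla\Phi_s|$, $|(\nabla\Phi_s)^{-1}|$, $|\nabla^2\Phi_s|$ over $[0,t]\times U$.

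\begin{corollary}\label{cor:flow}
Under Assumption~\ref{ass:G}, each L\'evy flow of $C^2$-diffeomorphisms with a step bound $M$ satisfies
\[
\Err_n(t)\leq c_G\,\E\big[\overline\Lambda_t^{\,2d+2}\big]\ \E(M\wedge1).
\]
\end{corollary}

\begin{proof}
We may assume that the moment of $\overline\Lambda_t$ is finite. Fix a realization of the flow. Let $A$ be the set of $x\in G$ for which the event defining $w_t(x,R)$ occurs. If $R\overline\Lambda_t<1$, then \eqref{eq:touch} holds with $\mathcal M=\{\Phi_s:s\leq t\}$ and with $R\overline\Lambda_t$ in place of $R$, because $\xi^x_\tau\notin G$. So $|A|\leq c_G\overline\Lambda_t^{\,2d+2}R$. Since also $|A|\leq|G|$, we have $|A|\leq c_G\overline\Lambda_t^{\,2d+2}(R\wedge1)$ in all cases. Take expectations and apply Theorem~\ref{thm:main} with Lebesgue measure as $\pi$.
\end{proof}

\subsection{The exact rate for killed L\'evy processes}
Let $Z$ be a L\'evy process in $\Rd$ and $\nu^x_h$ be the law of $x+Z_h$. By \eqref{eq:norm}, $\Err_n(t)$ is the error of the Feynman formula. Put $Q(t):=\int_G\PP^x(\tau>t)\,dx$.

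\begin{theorem}\label{thm:Levy}
The following holds for every L\'evy process, all $t>0$ and all $n\in\Nat$.
\begin{enumerate}
\item[(i)] Under Assumption~\ref{ass:G}, $\ \Err_n(t)\leq c_G\,m(t/n)$.
\item[(ii)] For every bounded open set $G$,
\[
\Err_n(t)\geq\frac{Q(t)}{4(1+\diam G)}\,m(t/n)-\frac{|G|}{4n}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Here $\overline\Lambda_t=1$, so (i) follows from Corollary~\ref{cor:flow} and \eqref{eq:m}.

Let us prove (ii). By the Markov property at time $a\geq0$ and the translation invariance of Lebesgue measure, each Borel function $\psi\geq0$ satisfies
\begin{equation}\label{eq:shift}
\int_G\E^x\big[\psi(\tau-a,\xi_\tau);\,a<\tau<\infty\big]dx\leq\int_G\E^x\big[\psi(\tau,\xi_\tau);\,\tau<\infty\big]dx.
\end{equation}
Put $\eta:=h/2$, and let $Y$ be a copy of $Z_\eta$ independent of $Z$. Define
\[
K_s:=\{x:\ x+Z_u\in G\text{ for all }u\in[0,s]\},\qquad v(s,z):=\PP(z+Y\in K_{t-s}).
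\]
Then $\E|K_t|=Q(t)$, and $v$ is non-decreasing in $s\in[0,t]$.

Let $I:=\bigcup_{k=0}^{n-1}(kh,kh+\eta]$. If $\tau\in I$ and the path lies in $G$ during $[\tau+\eta,t]$, then the exit is unobserved. By the strong Markov property,
\[
\Err_n(t)\geq\int_G\E^x\big[v(\tau+\eta,\xi_\tau);\,\tau\in I\big]dx.
\]
By monotonicity of $v$, this integral is at least $\int_G\E^x[v(\tau,\xi_\tau);\tau\in I]\,dx$. By \eqref{eq:shift} with $a=\eta$, it is also at least $\int_G\E^x[v(\tau,\xi_\tau);\tau\in I+\eta]\,dx$. We add these bounds. Since $\tau=0$ exactly when $x\notin G$, we obtain
\begin{equation}\label{eq:low}
2\Err_n(t)\geq\int_{\Rd}\E^x\big[v(\tau,\xi_\tau);\,\tau\leq t\big]dx-\int_{\Rd\setminus G}v(0,x)\,dx.
\end{equation}

Consider the first integral in \eqref{eq:low}. Again by the strong Markov property,
\begin{align*}
\E^x\big[v(\tau,\xi_\tau);\tau\leq t\big]&=\PP^x\big(\tau\leq t,\ \xi_s+Y\in G\text{ for all }s\in[\tau,t]\big)\\
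&\geq\PP\big(x\in(K_t-Y)\setminus K_t\big).
\end{align*}
Let $K\subset G$ be measurable, $y\neq0$ and $j:=\lfloor\diam G/|y|\rfloor+1$. The sets $K-jy$ and $K$ are disjoint. Hence $|K|=|(K-jy)\setminus K|\leq j\,|(K-y)\setminus K|$, which gives
\[
|(K-y)\setminus K|\geq\frac{|K|\,(|y|\wedge1)}{1+\diam G}.
\]
As $Y$ is independent of $K_t$, the first integral is at least $Q(t)m(\eta)/(1+\diam G)$. Moreover, $m(\eta)\geq m(h)/2$.

Consider the second integral. We have $\int_{\Rd}v(0,x)\,dx=Q(t)$ and $v(0,x)\geq\PP^x(\tau>t+\eta)$. So it is at most $Q(t)-Q(t+\eta)$. By \eqref{eq:shift}, the function $s\mapsto Q(s)-Q(s+\eta)$ is non-increasing. Summing over $s=0,\eta,\dots,(2n-1)\eta$, we find that $Q(t)-Q(t+\eta)\leq|G|/(2n)$. Now (ii) follows from \eqref{eq:low}.
\end{proof}

\begin{remark}\label{rem:rates}
If $Z$ has paths of bounded variation, then $m(h)=O(h)$, and the error is $O(1/n)$. It may even vanish, e.g., for a pure drift in a convex domain. Otherwise, $n\,m(t/n)=\E\sum_{k=1}^n(|Z_{kh}-Z_{(k-1)h}|\wedge1)\to\infty$ by Fatou's lemma. Then, under Assumption~\ref{ass:G},
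\[
\Err_n(t)\asymp m(t/n),\qquad n\to\infty,
\]
for each $t$ with $Q(t)>0$, i.e.\ with $T^o_t\neq0$. The exact order is $n^{-1/2}$ if $Z$ has a non-zero Gaussian part. For $L=-(-\Delta)^{\alpha/2}$, it is $n^{-1/\alpha}$ if $1<\alpha<2$ and $n^{-1}\log n$ if $\alpha=1$.
\end{remark}

\subsection{Feynman formula for Feller processes with variable coefficients}\label{sec:Euler}
Let Assumption~\ref{ass:L} hold. Let $\nu^x_h$ be $e^{-hV(x)}$ times the law of
\[
x+hb(x)+\sigma(x)W_h+\int_0^h\!\!\int\gamma(x,z)\,\widetilde\Pi(ds,dz).
\]
We regard $\mathbf a:=(b,\sigma,\gamma)$ as a function on $\Rd$ with values in $\Rd\times\R^{d\times l}\times L^p(N;\Rd)$, and abbreviate \eqref{eq:SDE} to $d\xi_s=\mathbf a(\xi_{s-})\,d\mathcal Z_s$. The Euler scheme is defined by $dY_s=\mathbf a(Y_{[s]})\,d\mathcal Z_s$, $Y_0=x$, where $[s]$ is the last grid point strictly before $s$. With $\tau_n:=\inf\{kh:Y_{kh}\notin G\}$, we have
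\begin{equation}\label{eq:Euler}
[F_o(h)]^n\ffi(x)=\E^x\Big[\ffi(Y_t)\,e^{-\int_0^tV(Y_{[s]})ds};\ \tau_n>t\Big].
\end{equation}
In this Subsection, $c_t$ stands for constants of the form $ce^{ct}$ with $c$ independent of $t$, $n$ and $x$. The norm of $L^q(\PP)$ is denoted by $\|\cdot\|_q$. We need the following estimates, which are of a standard kind.

\begin{lemma}\label{le:SDE}
Let $G$ be bounded and $h\leq1$.
\begin{enumerate}
\item[(i)] There is a step bound $M$ with $\E M\leq ch^{1/p}$.
\item[(ii)] $\|\overline\Lambda_t\|_a\leq c_t$ for each $a\in[1,\infty)$.
\item[(iii)] The variable $\eps_n:=\max_{k\leq n}\sup_{x\in G}|\xi^x_{kh}-Y^x_{kh}|$ satisfies $\|\eps_n\|_q\leq c_th^{1/p}$ for each $q\in(1,p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For predictable $H$, $\ell\leq1$ and $1\leq q\leq p$, one has
\begin{equation}\label{eq:BDG}
\bigg\|\sup_{u\leq s\leq u+\ell}\Big|\int_u^sH\,d\mathcal Z\Big|\bigg\|_q\leq c\,\bigg\|\Big(\int_u^{u+\ell}|H_s|^pds\Big)^{1/p}\bigg\|_q.
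\end{equation}
For $q=p$, this follows from the Burkholder--Davis--Gundy inequality and the subadditivity of $y\mapsto y^{p/2}$; recall that there is no Brownian term if $p<2$. For $q<p$, it then follows from Lenglart's inequality.

(i) By \eqref{eq:BDG}, $\E\sup_{s\leq h}|\xi^y_s-y|^p\leq ch$. So one can take $M$ with $\PP(M\geq a)=1\wedge(cha^{-p})$.

(ii) For $i\in\mathbb Z^d$, let $\Xi_i$ be the supremum of
\[
1+|\xi^x_s-x|+|\nabla\xi^x_s|+|(\nabla\xi^x_s)^{-1}|+|\nabla^2\xi^x_s|
\]
over $s\leq t$ and $x\in i+[0,1]^d$. By \eqref{eq:mom} and the Sobolev embedding $W^{1,a}\subset L^\infty$, $a>d$, we have $\|\Xi_i\|_a\leq c_t$ uniformly in $i$. Put $\Xi:=\sup_i(1+|i|)^{-1/2}\Xi_i$. Bounding this supremum by the $\ell^a$-norm with $a>2d$, we get $\|\Xi\|_a\leq c_t$.

If $\xi^x_s\in U$ for some $s\leq t$, then $|x|\leq c+c\,\Xi(1+|x|)^{1/2}$, and so $1+|x|\leq c\,\Xi^2$. Hence, for $s\leq u\leq t$,
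\[
|\nabla\Phi_{s,u}(\xi^x_s)|\leq|\nabla\xi^x_u|\,|(\nabla\xi^x_s)^{-1}|\leq c\,\Xi^2(1+|x|)\leq c\,\Xi^4.
\]
Since $U$ is convex and bounded, $\overline\Lambda_t\leq c\,\Xi^4$.

(iii) The derivatives $\nabla^jY^x$, $1\leq j\leq d$, solve the Euler schemes for the differentiated equations. They satisfy the moment bounds \eqref{eq:mom}, uniformly in $h\leq1$, by the same Gronwall argument. Fix $x$ and put $\Delta^j_s:=\sup_{u\leq s}|\nabla^j\xi^x_u-\nabla^jY^x_u|$. We show by induction on $j=0,\dots,d$ that
\begin{equation}\label{eq:Delta}
\|\Delta^j_t\|_q\leq c_th^{1/p}\qquad\text{for each }q\in(1,p).
\end{equation}
By the chain rule, $\nabla^j\xi-\nabla^jY=\int H\,d\mathcal Z$, where
\[
|H_s|\leq c\,\Delta^j_s+\Xi'\Big(\sum_{i<j}\Delta^i_t+\sum_{i\leq j}|\nabla^i\xi_{s-}-\nabla^i\xi_{[s]}|\Big).
\]
Here $\Xi'$ is a polynomial in the suprema over $[0,t]$ of the derivatives of $\xi$ and $Y$ of orders $1,\dots,j$. So $\|\Xi'\|_a\leq c_t$ for each $a<\infty$. By \eqref{eq:BDG} and \eqref{eq:mom}, $\E|\nabla^i\xi_{s-}-\nabla^i\xi_{[s]}|^p\leq c_th$. Apply \eqref{eq:BDG}, H\"older's inequality and the induction hypothesis with an exponent between $q$ and $p$. For $u+\ell\leq t$, this gives
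\[
\|\Delta^j_{u+\ell}\|_q\leq\|\Delta^j_u\|_q+c\,\ell^{1/p}\|\Delta^j_{u+\ell}\|_q+c_th^{1/p}.
\]
All these norms are finite. Choosing $\ell$ with $c\,\ell^{1/p}\leq1/2$ and iterating, we get \eqref{eq:Delta}. The embedding $W^{d,q}(U)\subset L^\infty(U)$ now yields (iii).
\end{proof}

\begin{theorem}\label{thm:Euler}
Let Assumptions~\ref{ass:G} and~\ref{ass:L} hold. Then there is a constant $c$ such that, for all $t>0$, all $n\in\Nat$ and all bounded Lipschitz functions $\ffi$ on $\Rd$,
\begin{equation}\label{eq:weak}
\big\|[F_o(t/n)]^n\ffi-T^o_t\ffi\big\|_{L^1(G)}\leq ce^{ct}\big(\|\ffi\|_\infty+\Lip\ffi\big)\,(t/n)^{1/p}.
\end{equation}
Moreover, the exit times satisfy
\begin{equation}\label{eq:strong}
\int_G\E^x\Big[\big|1_{\{\tau_n>t\}}-1_{\{\tau>t\}}\big|+|\tau_n\wedge t-\tau\wedge t|\Big]dx\leq ce^{ct}\,(t/n)^{1/p}.
\end{equation}
\end{theorem}

\begin{proof}
Both bounds are trivial for $h>1$, so let $h\leq1$. Let $\chi^x$ be the indicator of the event that $\xi^x_{kh}\in G$ for all $k\leq n$. By Corollary~\ref{cor:flow} and Lemma~\ref{le:SDE}~(i),~(ii),
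\[
\int_G\E^x\big|\chi^x-1_{\{\tau>t\}}\big|\,dx=\Err_n(t)\leq c_th^{1/p}.
\]
Suppose that $\chi^x\neq1_{\{\tau_n>t\}}$. Then exactly one of the sequences $(\xi^x_{kh})_{k\leq n}$, $(Y^x_{kh})_{k\leq n}$ lies in $G$. In both cases, all points $\xi^x_{kh}$ are within distance $\eps_n$ of $G$, and one of them is within distance $\eps_n$ of $\pd G$. We apply Lemma~\ref{le:geom} to $\mathcal M=\{\Phi_{kh}:k\leq n\}$. Together with H\"older's inequality and Lemma~\ref{le:SDE}, it gives
\[
\int_G\E^x\big|\chi^x-1_{\{\tau_n>t\}}\big|\,dx\leq c_G\,\E\big[\overline\Lambda_t^{\,2d+1}\eps_n\big]\leq c_th^{1/p}.
\]
This bounds the first term in \eqref{eq:strong}. The same bound holds with $t$ replaced by any grid point $kh\leq t$. So the second term is handled by the inequality
\[
|\tau_n\wedge t-\tau\wedge t|\leq h+h\sum_{k<n}\big|1_{\{\tau_n>kh\}}-1_{\{\tau>kh\}}\big|.
\]
Finally, the weights $\ffi(Y_t)e^{-\int_0^tV(Y_{[s]})ds}$ and $\ffi(\xi_t)e^{-\int_0^tV(\xi_s)ds}$ are bounded by $\|\ffi\|_\infty$. They differ by at most
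\[
\eps_n\Lip\ffi+\|\ffi\|_\infty\Lip V\int_0^t\big(\eps_n+|\xi_s-\xi_{[s]}|\big)ds.
\]
The expectation of this quantity is at most $c_t(\|\ffi\|_\infty+\Lip\ffi)h^{1/p}$. Thus \eqref{eq:weak} follows from \eqref{eq:Euler} and \eqref{eq:strong}.
\end{proof}

\begin{remark}\label{rem:additive}
The Feynman formula of \cite{Butko} corresponds to $\gamma(x,z)=z$ with an arbitrary L\'evy measure, so the jumps may be unbounded. Estimate \eqref{eq:weak} remains true in this case with $p=2$, for $b$, $\sigma$, $V$ as in Assumption~\ref{ass:L}. Indeed, remove the jumps longer than $1+\diam G$ and add their total intensity to $V$. This does not change $T^o_t$. A step which contains such a jump can end in $G$ only if it contains a second one, or if the rest of the step has length at least one. So $F_o(h)$ changes by $O(h^2)$ in the norm of operators on bounded functions, and $[F_o(h)]^n$ changes by $O(th)$.
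\end{remark}

\begin{remark}\label{rem:sharp}
(i) The exponent $1/p$ cannot be increased. This follows from Theorem~\ref{thm:Levy}~(ii), applied to Brownian motion if $p=2$ and to truncated $\alpha$-stable processes with $\alpha\uparrow p$ if $p<2$. We do not claim a lower bound for each individual equation with variable coefficients.

(ii) Regularity of the boundary points cannot replace Assumption~\ref{ass:G}. For planar Brownian motion in a slit disc, the integrals in \eqref{eq:FF} do not see the slit.

(iii) The order $1/2$ fails in the supremum norm. Consider planar Brownian motion in a polygon with an interior angle $\vartheta>\pi$ at the origin. The ground state behaves like $|x|^{\pi/\vartheta}$ near the bisector. So a path started at the origin stays in $G$ during $[h,t]$ with probability at least $ch^{\pi/(2\vartheta)}$. Letting $x\to0$, we get $\sup_xe_n(t,x)\geq ch^{\pi/(2\vartheta)}$.

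(iv) Invertibility of the jumps cannot be dropped. Add to the process in (iii) jumps at rate one which send all of $G$ to the origin. Then the error for $\ffi\equiv1$ is at least $ch^{\pi/(2\vartheta)}$ also in $L^1(G)$.
\end{remark}

\subsection{Pointwise estimates}
Put $\delta(x):=1\wedge\dist(x,\pd G)$. If the process has a smoothing effect, the loss described in Remark~\ref{rem:sharp}~(iii) occurs only near the boundary.

\begin{theorem}\label{thm:point}
Let Assumption~\ref{ass:G} hold.
\begin{enumerate}
\item[(i)] Let $Z$ be a L\'evy process and $a>0$. Assume that $Z_s$ has a density bounded by $cs^{-a/2}$ for $0<s\leq1$, and that the L\'evy measure has a density bounded by $c(1\wedge|z|)^{-a}$. Then, for all $t>0$, $n\in\Nat$, $x\in G$ and bounded Borel $\ffi$,
\[
\big|[F_o(t/n)]^n\ffi(x)-T^o_t\ffi(x)\big|\leq c\,\|\ffi\|_\infty\,\delta(x)^{-a}\,m(t/n).
\]
\item[(ii)] In the setting of Subsection~\ref{sec:Euler}, let $\gamma=0$, let $\sigma\sigma^*$ be uniformly positive definite and let $b,\sigma,V,\ffi\in C_b^\infty$. Then, for each $t^*>0$, there is $c$ such that, for all $t\leq t^*$, $n\in\Nat$ and $x\in G$,
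\[
\big|[F_o(t/n)]^n\ffi(x)-T^o_t\ffi(x)\big|\leq c\,\delta(x)^{-d}\,(t/n)^{1/2}.
\]
\end{enumerate}
\end{theorem}

Part (i) covers, in particular, all isotropic stable processes.

\begin{proof}
Both parts use the following observation. Let $g\geq0$ be bounded on $G$, and suppose that, for all $\lambda\in(0,1)$ and $x\in G$,
\begin{equation}\label{eq:absorb}
g(x)\leq c\lambda\sup_{|y-x|\leq\delta(x)/2}g(y)+c(\lambda)\,\eps\,\delta(x)^{-a}.
\end{equation}
Then $g\leq c\,\eps\,\delta^{-a}$. Indeed, $\delta(y)\geq\delta(x)/2$ in \eqref{eq:absorb}. So $\sup\delta^ag\leq c\lambda2^a\sup\delta^ag+c(\lambda)\eps$, and it suffices to take $\lambda$ small.

(i) Fix $R\in(0,1)$, and put $w_s:=w_s(\cdot,R)$ and $g:=\sup_{s\geq0}w_s$. Lemma~\ref{le:geom}, applied to translations as in Corollary~\ref{cor:flow}, gives $\int_{\Rd}w_s\,dx\leq c_GR$ for all $s$. Fix $x\in G$, and write $\delta:=\delta(x)$ and $s_0:=\lambda\delta^2$. Let $\zeta$ be the exit time from the ball with centre $x$ and radius $\delta/4$, and let $S:=\zeta\wedge s_0\leq\tau$. By the strong Markov property,
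\[
w_s(x)=\E^x\big[w_{s-S}(\xi_S);\ S\leq s\big].
\]
The event $\{\zeta>s_0\}$ contributes at most $cs_0^{-a/2}R$, by the bound on the density of $Z_{s_0}$. The event $\{\zeta\leq s_0,\ |\xi_\zeta-x|\leq\delta/2\}$ gives the first term in \eqref{eq:absorb}, since $\PP^x(\zeta\leq s_0)\leq cs_0\delta^{-2}=c\lambda$. In the remaining case, the process makes a jump longer than $\delta/4$ at time $\zeta\leq s_0$. By the compensation formula, this contributes at most $cs_0\delta^{-a}R$.

So \eqref{eq:absorb} holds with $\eps=R$. Hence $w_t(x,R)\leq c\,\delta(x)^{-a}(R\wedge1)$ for all $R>0$. It remains to apply Theorem~\ref{thm:main} with the Dirac measure at $x$, and \eqref{eq:m}.

(ii) We may assume that $h\leq1$. Put $u(s,y):=T^o_s\ffi(y)$ and $D_k:=|[F_o(h)]^k\ffi-u(kh,\cdot)|$, both extended by zero outside $G$. Let $g:=\max_{k\leq n}D_k\leq2\|\ffi\|_\infty$. We have $D_0=0$, and $\|D_k\|_{L^1}\leq c\sqrt h$ by Theorem~\ref{thm:Euler}.

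The interior Schauder estimates, valid up to $s=0$ since $\ffi$ is smooth, give $|\pd_s^i\nabla^ju(s,y)|\leq c\,\delta(y)^{-2i-j}$ for $2i+j\leq4$. Hence $u(s,y+z)$ differs from its Taylor polynomial of degree three in $z$ by at most $c\,\delta(y)^{-4}|z|^4$, for all $z\in\Rd$. It follows that both $F_o(h)u(s,\cdot)(y)$ and $u(s+h,y)$ equal $(u+hLu)(s,y)+O(h^2\delta(y)^{-4})$. Therefore,
\begin{equation}\label{eq:onestep}
D_{k+1}(y)\leq\E^yD_k(Y_h)+ch^2\delta(y)^{-4},\qquad y\in G,\ k<n.
\end{equation}

Fix $x\in G$, and put $\delta:=\delta(x)$ and $J:=\lfloor\lambda\delta^2/h\rfloor$. If $J=0$, then $g(x)\leq c(\lambda)\sqrt h/\delta$ because $g$ is bounded. Let $J\geq1$. Let $\zeta$ be the first index $i$ with $|Y_{ih}-x|>\delta/4$, and let $S:=\zeta\wedge J\wedge k$. Optional stopping in \eqref{eq:onestep} gives
\[
D_k(x)\leq\E^xD_{k-S}(Y_{Sh})+cJh^2\delta^{-4}.
\]
The event $\{S=k\}$ contributes nothing. The density of $Y_{Jh}$ is bounded by $c(Jh)^{-d/2}$, by the Gaussian upper bound for the uniformly elliptic Euler scheme \cite{LM}. So the event $\{S=J<k\}$ contributes at most $c(\lambda)\delta^{-d}\sqrt h$. Further, $\PP^x(\zeta\leq J)\leq cJh\delta^{-2}\leq c\lambda$. On this event, $|Y_{\zeta h}-x|\leq\delta/2$ unless one of the first $J$ steps is longer than $\delta/4$, which has probability at most $cJh^2\delta^{-4}$. Finally, $Jh^2\delta^{-4}\leq h\delta^{-2}\leq\sqrt h/\delta$. Thus \eqref{eq:absorb} holds with $a=d$ and $\eps=\sqrt h$.
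\end{proof}

\section{Rates of convergence of Feynman formulae for time-fractional Fokker--Planck--Kolmogorov equations}

We use the notation of Subsection~\ref{sec:prelimfrac}. Following \cite{Butko}, approximate the solution $\mathcal T_t\ffi$ of the problem \eqref{eq:fracCDP} by the $(n+1)$-fold integrals
\[
\mathcal T_{n,t}\ffi(x_0):=\int_0^\infty\!\int_G\cdots\int_G\ffi(x_n)\,\nu^{x_{n-1}}_{s/n}(dx_n)\cdots\nu^{x_0}_{s/n}(dx_1)\,\PP(E^\mu_t\in ds).
\]
The order of convergence turns out not to depend on $\mu$.

\begin{theorem}\label{thm:frac}
Let Assumption~\ref{ass:G} hold and $t>0$.
\begin{enumerate}
\item[(i)] For every L\'evy process, there is $c_1>0$ such that, for all $n\in\Nat$,
\[
c_1m(1/n)-\frac{|G|}{4n}\leq\big\|\mathcal T_{n,t}-\mathcal T_t\big\|_{C_0(G)\to L^1(G)}\leq c_G\big(1+\E E^\mu_t\big)\,m(1/n).
\]
Under the conditions of Theorem~\ref{thm:point}~(i), we also have for each $x\in G$
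\[
|\mathcal T_{n,t}\ffi(x)-\mathcal T_t\ffi(x)|\leq c\,\big(1+\E E^\mu_t\big)\|\ffi\|_\infty\,\delta(x)^{-a}\,m(1/n).
\]
\item[(ii)] Under Assumption~\ref{ass:L}, or in the situation of Remark~\ref{rem:additive} with $p=2$, there is $c_2$ such that, for all $n\in\Nat$ and all bounded Lipschitz $\ffi$,
\[
\big\|\mathcal T_{n,t}\ffi-\mathcal T_t\ffi\big\|_{L^1(G)}\leq c_2\big(\|\ffi\|_\infty+\Lip\ffi\big)\,n^{-1/p}.
\]
The constant $c_2$ is uniform for $t$ in bounded intervals.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The kernel $\mathcal T_{n,t}-\mathcal T_t$ is positive, so its norm equals $\E\,\Err_n(E^\mu_t)$. By \eqref{eq:m},
\[
\frac{m(1/n)}{270\,(1+1/s)}\leq m(s/n)\leq270\,(1+s)\,m(1/n),\qquad s>0.
\]
The upper bounds now follow from Theorem~\ref{thm:Levy}~(i) and Theorem~\ref{thm:point}~(i). The lower bound follows from Theorem~\ref{thm:Levy}~(ii), with
\[
c_1:=\frac1{1080\,(1+\diam G)}\,\E\,\frac{Q(E^\mu_t)}{1+1/E^\mu_t}.
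\]
This number is positive. Indeed, $Q(s)\to|G|$ as $s\to0$, and $E^\mu_t>0$ almost surely. Moreover, $\PP(E^\mu_t\leq s)\geq\PP(D^\mu_s>t)>0$ for each $s>0$, because the jumps of $D^\mu$ are unbounded.

(ii) Integrate \eqref{eq:weak} with respect to the law of $E^\mu_t$. This gives the estimate with $c_2:=c\,\E\big[(E^\mu_t)^{1/p}e^{cE^\mu_t}\big]$. This number is non-decreasing in $t$, and it is finite since $E^\mu_t$ has all exponential moments.
\end{proof}

\end{document}
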